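\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Moments of the semi-relativistic Hartree--Fock equation]{On the moments
of the semi-relativistic Hartree--Fock equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the semi-relativistic Hartree and Hartree--Fock equations with
Coulomb interaction in $\R^3$ propagate every momentum moment of order $k>1$,
for large data and all times, uniformly in Planck's constant. For gravitational
interaction the same holds as long as the kinetic energy stays bounded, and in
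particular below a critical mass.
\end{abstract}
\maketitle

\section{Introduction}

Lions and Perthame \cite{LP} and Pfaffelmoser \cite{Pf} showed that large
velocities remain under control, for all times, in the three-dimensional
Vlasov--Poisson system. The relativistic system is much harder, since its energy
bounds only the first moment. Glassey and Schaeffer \cite{GS} treated
spherically symmetric data and found blow-up in the attractive case. Without
symmetry, moments were propagated for a short time in \cite{LS}. They were
propagated for all times only very recently, by Z.~Wang \cite{Wang}, who reaches
every order $k>1$ in the repulsive case. (See \cite{OA} for the Vlasov--Maxwell
system.)

The quantum counterpart is the semi-relativistic Hartree--Fock equation
\[
i\hbar\,\partial_t\gamma=\Big[\sqrt{\mu^2-\hbar^2\Delta}
\pm\tfrac1{|x|}*\rho-\mathsf X,\gamma\Big],
\]
or the Hartree equation if the exchange term $\mathsf X$ is dropped. Its Cauchy
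theory for fixed $\hbar$ is well understood \cite{Le,FL,HLLS}, but the resulting
bounds on higher moments degenerate as $\hbar\to0$. The classical limit was
obtained in \cite{AMS} by compactness, and in \cite{LS} by comparison with a
regular classical solution. For nonrelativistic particles with potential
$|x|^{-a}$, the papers \cite{La,CLS} give moment bounds uniform in $\hbar$. These
are global for $a\le4/5$ and local in time for the Coulomb potential. As far as
we know, in the relativistic Coulomb case no moment above the energy has been
bounded uniformly in $\hbar$ for large data and large times.

We settle this problem. Let $M_k$ be the momentum moment of order $k>1$. We show
(Theorem \ref{main}) that, as long as $\|\gamma\|$ and $M_1$ are bounded,
\[
\log\log\big(16+M_k(t)\big)\le Ce^{Ct}\log\log\big(16+M_k(0)\big),
\]
with $C$ independent of $\hbar$. The hypothesis follows from the initial bounds
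for repulsive interaction, and for attractive interaction below a critical mass.
No symmetry or semiclassical regularity is assumed, so projections are allowed.
We do not claim that the growth rate is optimal.

One step of our proof uses operator averages like those in the method of Cordes \cite{Co} and Kato \cite{Ka}, in the form
developed by Arsu \cite{Ar} (see also Werner \cite{We}). One builds an operator
as an average $b\{G\}$ of phase-space translates of a trace-class operator $G$.
Then $b\{G\}$ inherits positivity from $b$ and $G$, and its trace is computed
from $\int b$. We apply this, with $G$ of rank one, to the relative motion of two particles. The Coulomb
force is dominated by such averages, which we split according to the relative
velocity. The slow part has small trace and is controlled by the exclusion
principle. The fast part is controlled by a positive commutator.

The analogous splitting along classical trajectories is due to Pfaffelmoser
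\cite{Pf} and Schaeffer \cite{Sc}. Our commutator is a relativistic version of
the interaction Morawetz estimates of \cite{CKSTT,PV}, and the final logarithmic
iteration is in the spirit of \cite{LP}. We use no result of \cite{Wang}, and we
claim no priority for the formal classical limit of our argument.

\section{The equation in the Schr\"odinger representation}

Let $0<\hbar\le1$, $h=2\pi\hbar$, $p=-i\hbar\nabla$, and
\[
\langle v\rangle=(1+|v|^2)^{1/2},\qquad \omega(v)=(\mu^2+|v|^2)^{1/2},\qquad
0\le\mu\le1 .
\]
We use the unitary transform
$\widehat f(v)=h^{-3/2}\int e^{-ix\cdot v/\hbar}f(x)\,dx$ and call the support of
$\widehat f$ the \emph{momentum support} of $f$. We write $\{A,B\}=AB+BA$.

A state is a function $u=(u^j)\in L^2(\R^3;\ell^2)$. Scalar operators act on it
componentwise. Its density operator, spatial density and moments are defined by
\[
h^3\gamma=\sum_j|u^j\rangle\langle u^j|,\qquad \rho=|u|^2,\qquad
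M_k=h^3\Tr(\langle p\rangle^k\gamma)=\|\langle p\rangle^{k/2}u\|^2 .
\]
Every trace-class $\gamma\ge0$ has this form. Given $\kappa=\pm1$ and
$\varepsilon\in\{0,1\}$, the equation is
\begin{equation}\label{eq}
i\hbar\,\partial_tu=\big(\omega(p)+V-\varepsilon\mathsf X\big)u,\qquad
V=\frac{\kappa}{|x|}*\rho,\qquad
\mathsf X(x,y)=\frac{\kappa h^3\gamma(x,y)}{|x-y|}.
\end{equation}

Fix $k>1$. By a \emph{solution} we mean a function
$u\in C([0,T];H^{\max(1,k/2)}(\R^3;\ell^2))$ satisfying \eqref{eq}. This
regularity is used only qualitatively. By Hardy's inequality, $V$ and $\mathsf X$
are bounded self-adjoint operators depending continuously on $t$. Hence
$\gamma(t)$ is unitarily equivalent to $\gamma(0)$. The energy
\begin{equation}\label{energy}
\langle u,\omega(p)u\rangle+\frac\kappa2\iint
\frac{\rho(x)\rho(y)-\varepsilon|h^3\gamma(x,y)|^2}{|x-y|}\,dx\,dy
\end{equation}
is also conserved. Our standing assumption is
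\begin{equation}\label{hyp}
\|\gamma(0)\|\le E,\qquad M_1(t)\le E\quad(0\le t\le T).
\end{equation}
Constants implied by $\lesssim$ depend only on $k$ and $E$.

Choose a radial $\chi\in C_0^\infty(\R^3)$ with $0\le\chi\le1$, $\chi=1$ for
$|v|\le1$ and $\chi=0$ for $|v|\ge2$. The letters $N,L,R$ denote powers of $2$,
with $N,L\ge1$ and $R\ge1/16$. Put $u_{\le R}=\chi(p/R)u$ for $R\ge1$ and
$u_{\le R}=0$ for $R<1$, and set
\[
u_{>R}=u-u_{\le R},\qquad u_N=u_{\le N}-u_{\le N/2}=\chi_N(p)u .
\]
Thus $u_{>R}=\sum_{N>R}u_N$. For $N\ge2$ the momentum support of $u_N$ lies in
$\{N/2\le|v|\le2N\}$. The bound on $\|\gamma\|$ gives the \emph{exclusion
principle}
\begin{equation}\label{pauli}
\sum_j|\langle g,u_N^j\rangle|^2\le Eh^3\|g\|^2,\qquad g\in L^2(\R^3).
\end{equation}

For functions of two particles we write $z=x-y$, denote the two momenta by $v,w$,
and put
\[
(f\otimes g)(x,y)=f(x)\otimes g(y),\qquad
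\|\Psi\|_*=\big\||z|^{-1}\Psi\big\|_{L^2(\R^6)} .
\]

\begin{lemma}\label{basic}
{\rm(a)} $|u_N(x)|^2\lesssim N^3$.

{\rm(b)} $\|f\otimes u_{\le R}\|_*+\|f\otimes u_{>R}\|_*\lesssim\|f\otimes u\|_*$.
\end{lemma}

\begin{proof}
For (a), write $u_N=\chi(p/2N)u_N$ and apply \eqref{pauli} to the kernel of
$\chi(p/2N)$. For (b), let $K$ be the convolution kernel of $\chi(p/R)$. Then
$|u_{\le R}|^2\lesssim|K|*|u|^2$ by the Schwarz inequality, and
$|K|*|x|^{-2}\lesssim|x|^{-2}$ by scaling.
\end{proof}

We fix an interval $I\subset[0,T]$ with left endpoint $t_0$ and length
$|I|\le1$, and define
\[
m_N=\sup_I\|u_N\|^2,\qquad F_R=\int_I\|u_{>R}\otimes u\|_*^2\,dt,\qquad
J_{N,L}=\int_I\|u_N\otimes u_L\|_*^2\,dt .
\]
These numbers are finite by Hardy's inequality, which also gives
\begin{equation}\label{finite}
\sup_R R^kF_R<\infty,
\end{equation}
with a bound depending on $u$ and $\hbar$.

\section{Cordes' estimate and the force}

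Let $B$ be a bounded operator on $L^2(\R^3_x;\mathcal K)$, where $\mathcal K$ is a
Hilbert space. For $\delta>0$ put
\[
[B]_{x,\delta}=\|B\|+\delta^{-5}\sum_{i=1}^3\|\ad_{x_i}^5B\|,\qquad
\ad_{x_i}B=[x_i,B].
\]
We also write $a_r(x)=(r^2+|x|^2)^{1/2}$, and note that
\begin{equation}\label{peetre}
a_r(x+\eta)\le(1+|\eta|/r)\,a_r(x).
\end{equation}
As in Cordes' argument, we recover $B$ from its commutators by means of a
fundamental solution.

\begin{lemma}\label{cordes}
{\rm(a)} If $f$ is $1$-Lipschitz, then $\|[f(x),B]\|\lesssim\delta[B]_{x,\delta}$.

{\rm(b)} If $r\ge\delta$, then $\|a_r^{-3/2}Ba_r^{3/2}\|\lesssim[B]_{x,\delta}$.
\end{lemma}

\begin{proof}
Let $\one_n$ be the indicator of the cube $\delta(n+[0,1)^3)$, $n\in\mathbb Z^3$.
Suppose that $n_i-n_i'\ge2$, and let $d=\delta(n_i-n_i'-1)$. The function
$Y(t)=e^{-tx_i}\one_nB\one_{n'}e^{tx_i}$ and its derivatives decay exponentially,
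and $\|Y^{(5)}(t)\|\le e^{-td}\|\ad_{x_i}^5B\|$. Since
\[
Y(0)=-\int_0^\infty\frac{t^4}{4!}\,Y^{(5)}(t)\,dt,
\]
we get $\|Y(0)\|\le d^{-5}\|\ad_{x_i}^5B\|$. The case $n_i'-n_i\ge2$ is
symmetric. Therefore
\[
\|\one_nB\one_{n'}\|\lesssim\langle n-n'\rangle^{-5}[B]_{x,\delta}.
\]
The corresponding block of $[f,B]$ has an extra factor
$\lesssim\delta\langle n-n'\rangle$, as one sees by subtracting $f(\delta n)$
from $f$. By \eqref{peetre}, the block of $a_r^{-3/2}Ba_r^{3/2}$ has an extra
factor $\lesssim\langle n-n'\rangle^{3/2}$. Schur's test proves both assertions.
\end{proof}

\begin{lemma}\label{force}
Let $N\ge2$, and let $B$ be a bounded self-adjoint operator on $L^2(\R^3)$ which
annihilates the functions with momentum support in $\{|v|\le N/2\}$. Then
\[
\big|\langle u,[V-\varepsilon\mathsf X,B]u\rangle\big|
\lesssim\delta[B]_{x,\delta}\,\|u_{>N/16}\otimes u\|_*^2 .
\]
\end{lemma}

\begin{proof}
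Let $K_y(x)=|x-y|^{-1}$. Define a self-adjoint operator on $\ell^2\otimes\ell^2$
by $\Sigma(\xi\otimes\xi')=\xi\otimes\xi'-\varepsilon\,\xi'\otimes\xi$, and put
\[
\mathcal T(f_1,f_2,f_3,f_4)=\int\Big\langle f_1\otimes f_2(y),\,
\Sigma\big([K_y,B]f_3\otimes f_4(y)\big)\Big\rangle_{L^2_x}\,dy .
\]
The definitions of $V$ and $\mathsf X$ give, for any $f$,
\[
\langle f,(V-\varepsilon\mathsf X)u\rangle=\kappa\iint K_y(x)
\big\langle f(x)\otimes u(y),\Sigma(u(x)\otimes u(y))\big\rangle\,dx\,dy .
\]
Taking $f=Bu$ and subtracting from the complex conjugate, we find that the
expression to be estimated is $|\mathcal T(u,u,u,u)|$.

As forms on $H^1$ we have $[K_y,B]=-K_y\,[\,|x-y|,B]\,K_y$. By Lemma
\ref{cordes}(a),
\[
|\mathcal T|\lesssim\delta[B]_{x,\delta}
\int|f_2(y)|\,|f_4(y)|\,\|K_yf_1\|\,\|K_yf_3\|\,dy .
\]
By the Schwarz inequality, this integral is bounded by each of the two products
\begin{equation}\label{pairings}
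\|f_1\otimes f_2\|_*\|f_3\otimes f_4\|_*,\qquad
\|f_1\otimes f_4\|_*\|f_3\otimes f_2\|_* .
\end{equation}

Now insert $u=l+g$, where $l=u_{\le N/16}$ and $g=u_{>N/16}$, in all four
arguments. The terms with $f_1=f_3=l$ vanish because $Bl=0$. The terms
$\mathcal T(g,l,l,l)$ and $\mathcal T(l,l,g,l)$ vanish too. Indeed, multiplication
by $|z|^{-1}$ preserves the total momentum $v+w$, which has length at most $N/4$
for $l\otimes l$ and at least $3N/8$ for $Bg\otimes l$. Every other term contains
$g$ at least twice, so one of the products \eqref{pairings} has a $g$ in both
factors. Lemma \ref{basic}(b) bounds that product by $C\|g\otimes u\|_*^2$.
\end{proof}

Taking $B=\chi_N(p)^2$ and $\delta=\hbar/N$, we obtain from \eqref{eq}
\begin{equation}\label{flux}
m_N\le\|u_N(t_0)\|^2+CN^{-1}F_{N/16},\qquad N\ge2 .
\end{equation}

\section{Kato's operator calculus for pairs of particles}

Let $\phi$ be a real Schwartz function on $\R^3$ with $\|\phi\|=1$. For a bounded
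function $b(c,v,w)$ on $\R^9$ we define, on $L^2(\R^6)$,
\[
b\{\phi\}=\int\phi(z-c)\,b(c,p_x,p_y)\,\phi(z-c)\,dc .
\]
This operator commutes with the total momentum. On the fibre $v+w=\zeta$ it is
Kato's average
\[
h^{-3}\iint b(c,v,\zeta-v)\,\mathcal W(c,v)\,G\,\mathcal W(c,v)^*\,dc\,dv,
\qquad G=|\phi\rangle\langle\phi|,
\]
where $\mathcal W$ is the Weyl system of the variable $z$; compare
\cite[Section 4]{Ar}. Clearly $b\{\phi\}\ge0$ if $b\ge0$. If $b$ depends only on
$c$, then $b\{\phi\}$ is multiplication by $\int b(c)\phi(z-c)^2dc$.

The next lemma is the $L^1$ estimate of this calculus, with the trace taken over
the second particle only.

\begin{lemma}\label{kato}
Let $\Psi=f\otimes u_L$, with $f\in L^2(\R^3;\ell^2)$.

{\rm(a)} If $b\ge0$, then
\[
\langle\Psi,b\{\phi\}\Psi\rangle\le E\|f\|^2\sup_v\iint b(c,v,w)\,dc\,dw .
\]

{\rm(b)} If $\Pi=\Pi(p_x,p_y)$ is a bounded Fourier multiplier and $r>0$, then
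\[
\|\one_{|z|\le r}\Pi\Psi\|_*^2\le4\pi rE\|f\|^2\sup_v\int|\Pi(v,w)|^2dw .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is scalar.

(a) Put $S(y,v)=h^{-3/2}\int e^{-ix\cdot v/\hbar}\phi(x-y)f(x)\,dx$ and
$n(v)=\int|S(y,v)|^2dy$. By Plancherel's theorem, $\int n\,dv=\|f\|^2$. The Fourier
transform of $\phi(z-c)\Psi$ at $(v,w)$ equals
\[
h^{-3/2}\int e^{-iy\cdot w/\hbar}S(y+c,v)\,u_L(y)\,dy .
\]
By \eqref{pauli}, its squared $\ell^2$ norm is at most $En(v)$. Multiply by $b$
and integrate.

(b) For fixed $z$, the Fourier transform of $y\mapsto(\Pi\Psi)(y+z,y)$ at $\zeta$
is
\[
h^{-3/2}\int e^{iz\cdot v/\hbar}\,\Pi(v,\zeta-v)\widehat f(v)\,
\widehat{u_L}(\zeta-v)\,dv .
\]
By \eqref{pauli}, its squared norm is at most
$E\int|\Pi(v,\zeta-v)\widehat f(v)|^2dv$. Integrate in $\zeta$, and then against
$|z|^{-2}dz$ over $|z|\le r$.
\end{proof}

From here to the end of Lemma \ref{key} we assume $2\le L\le N$. Fix a real
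$\widetilde\chi\in C_0^\infty(\R^3\setminus0)$ equal to $1$ near
$\{1/4\le|v|\le4\}$, and put
\begin{gather*}
\omega_N=\omega\,\widetilde\chi(\cdot/N),\qquad
\nu(v,w)=\nabla\omega_N(v)-\nabla\omega_L(w),\\
\mathcal A_L=\{L/4\le|w|\le4L\},\qquad \Lambda=\Lambda_L=3+\log_2L .
\end{gather*}
Then $|\partial^\alpha\omega_N|\le C_\alpha N^{1-|\alpha|}$, and on
$\mathcal A_N\times\mathcal A_L$ the vector $\nu$ is the relative velocity. We
also write $\nu$ for the operator $\nu(p_x,p_y)$. For $c\ne0$ we introduce the
quadratic form
\[
q_c(\xi)=\frac{|\xi\wedge c|^2}{|c|^2}+\frac{|\xi|^2}{\Lambda}.
\]

\begin{lemma}\label{volume}
For all $v\in\R^3$ and $\theta,r>0$:

{\rm(a)} the set $\{w\in\mathcal A_L:|\nu(v,w)|\le\theta\}$ has measure
$\lesssim L^3\theta^2$;

{\rm(b)} the set $\{(c,w):|c|\le2r,\ w\in\mathcal A_L,\
q_c(\nu(v,w))\le\theta^2\}$ has measure $\lesssim r^3L^3\theta^2\log\Lambda$.
\end{lemma}

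\begin{proof}
On $\mathcal A_L$ the vector $\nabla\omega_L(w)=w/\omega(w)$ has the direction of
$w$ and length at least $5^{-1/2}$. So any two points of the set in (a) make an
angle $\lesssim\theta$, which proves (a).

On the set in (b) we have $|\nu|\le\theta\Lambda^{1/2}$. For fixed $w$, the
admissible $c$ have measure $\lesssim r^3\min(1,\theta^2/|\nu|^2)$. By (a), the
region $|\nu|\le\theta$ and each of the $O(\log\Lambda)$ regions
$2^j\theta<|\nu|\le2^{j+1}\theta$ contribute $\lesssim r^3L^3\theta^2$.
\end{proof}

\section{Some special observables}

In this section $a_r=a_r(z)$. The Hessian of $a_r$ is the form
\begin{equation}\label{hess}
Q_r(z,\xi)=\frac{r^2|\xi|^2+|\xi\wedge z|^2}{a_r^3}.
\end{equation}
We put
\[
\Omega=\omega_N(p_x)+\omega_L(p_y),\qquad
D_r=\frac12\sum_j\{\nu_j,\partial_ja_r\}.
\]
We now fix the window $\phi$ so that $\phi(0)\ne0$ and its momentum support lies
in $\{|v|\le\hbar/4\}$; it can be chosen independently of $\hbar$. Let
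$\phi_s(z)=s^{-3/2}\phi(z/s)$. For any Schwartz function $\Phi$ and $0<s\le r$,
\begin{equation}\label{tail}
\int_{|c|\le2r}s^{-3}\big|\Phi\big((z-c)/s\big)\big|^2dc
\le C_\Phi\big(r/a_r(z)\big)^3 .
\end{equation}
This is trivial for $|z|\le4r$, and otherwise follows from $|z-c|\ge|z|/2$.

\begin{lemma}\label{comm}
Let $\hbar/L\le s\le r$.

{\rm(a)} There is an operator $\mathcal R$ with $\|\mathcal R\|\lesssim\hbar^2/L^2$
such that
\[
\frac i\hbar[\Omega,D_r]=\sum_{j,l}\nu_j(\partial_j\partial_la_r)\nu_l
+a_r^{-3/2}\,\mathcal R\,a_r^{-3/2}.
\]

{\rm(b)} For every $\Psi\in L^2(\R^6)$,
\[
\int_{|c|\le2r}\big\|[\nu,\phi_s(z-c)]\Psi\big\|^2dc
\lesssim\frac{\hbar^2r^3}{L^2s^2}\,\|a_r^{-3/2}\Psi\|^2 .
\]
\end{lemma}

We prove this lemma in the appendix. From now on
\[
\Psi=u_N\otimes u_L,\qquad
\mathcal E=m_Nm_L+N^{-1}m_LF_{N/16}+L^{-1}m_NF_{L/16}.
\]
For $0<\theta\le4$ let $\Pi_\theta=\chi(\nu/\theta)-\chi(2\nu/\theta)$. Its symbol
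is supported in $\{\theta/2\le|\nu|\le2\theta\}$. For $\Phi\in C_0^\infty(\R^3)$
and such $\theta$, the chain rule gives
\begin{equation}\label{chain}
|\partial_v^\alpha\partial_w^\beta\Phi(\nu/\theta)|
\le C_{\Phi,\alpha,\beta}\,(N\theta)^{-|\alpha|}(L\theta)^{-|\beta|}.
\end{equation}

\begin{proposition}\label{mor}
If $r\ge\hbar/L$, and $\Pi=1$ or $\Pi=\Pi_\theta$, then
\[
\int_I\iint Q_r(z,\nu\Pi\Psi)\,dx\,dy\,dt
\lesssim\mathcal E+\frac{\hbar^2}{L^2}\int_I\|a_r^{-3/2}\Pi\Psi\|^2dt .
\]
\end{proposition}

\begin{proof}
When $\Pi=1$ we set $\theta=1$. Let
\[
\mathcal M(t)=\langle\Pi\Psi,D_r\Pi\Psi\rangle
=\langle u\otimes u,\mathcal B\,u\otimes u\rangle,
\]
where $\mathcal B=\chi_N(p_x)\chi_L(p_y)\Pi D_r\Pi\chi_N(p_x)\chi_L(p_y)$. Then
$|\mathcal M|\lesssim m_Nm_L$. Since $\Omega$ commutes with $\Pi$ and agrees with
$\omega(p_x)+\omega(p_y)$ on $\Psi$, equation \eqref{eq} gives
\[
\mathcal M'=\Big\langle\Pi\Psi,\frac i\hbar[\Omega,D_r]\Pi\Psi\Big\rangle
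+\frac i\hbar\big\langle u,[V-\varepsilon\mathsf X,B_1+B_2]u\big\rangle .
\]
Here $B_1=\sum_j\langle u^j|\mathcal B|u^j\rangle_y$ and
$B_2=\sum_j\langle u^j|\mathcal B|u^j\rangle_x$ are the partial expectations in
$y$ and in $x$.

The functions $\partial_ja_r$ are bounded by $1$ and commute with $x$. The symbols
$\chi_N\Pi$ and $\theta^{-1}\nu_j\chi_N\Pi$ satisfy the bounds \eqref{chain}.
Leibniz' rule therefore gives
\[
[B_1]_{x,\hbar/(N\theta)}\lesssim\theta m_L,\qquad\text{and likewise}\qquad
[B_2]_{y,\hbar/(L\theta)}\lesssim\theta m_N .
\]
We apply Lemma \ref{force} to $B_1$ at frequency $N$ and to $B_2$ at frequency
$L$. The factors $\theta$ cancel, so the last term of $\mathcal M'$ has integral
$O(N^{-1}m_LF_{N/16}+L^{-1}m_NF_{L/16})$ over $I$. Lemma \ref{comm}(a) completes
the proof.
\end{proof}

Away from zero relative velocity the error term can be removed, and the estimate
extends to arbitrarily short distances.

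\begin{corollary}\label{short}
For $0<\theta\le4$ and every $r>0$,
\[
r^{-2}\int_I\|\one_{|z|\le r}\Pi_\theta\Psi\|^2dt
\lesssim\frac{L}{\hbar\theta}\,\mathcal E .
\]
\end{corollary}

\begin{proof}
Put $\Xi=\Pi_\theta\Psi$. Choose $\Phi_j\in C_0^\infty$ equal to $\xi_j/|\xi|^2$
for $1/2\le|\xi|\le2$. Then $\theta\,\Xi=\sum_j\Phi_j(\nu/\theta)\nu_j\Xi$. By
\eqref{chain}, $[\Phi_j(\nu/\theta)]_{z,\hbar/(L\theta)}\lesssim1$, where we use
$(z,y)$ as coordinates. For $r\ge\hbar/(L\theta)$, Lemma \ref{cordes}(b) and
\eqref{hess} give
\[
r^2\theta^2\|a_r^{-3/2}\Xi\|^2\lesssim r^2\|a_r^{-3/2}\nu\Xi\|^2
\le\iint Q_r(z,\nu\Xi)\,dx\,dy .
\]
Let $r_*=C_1\hbar/(L\theta)$, with $C_1\ge4$ a large constant. For $r\ge r_*$ the
error in Proposition \ref{mor} can be absorbed, and we obtain
\begin{equation}\label{abs}
r\int_I\|a_r^{-3/2}\Xi\|^2dt\lesssim\frac{\mathcal E}{r\theta^2}
\lesssim\frac L{\hbar\theta}\,\mathcal E .
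\end{equation}
This proves the assertion for $r\ge r_*$.

Now let $r<r_*$, and let $\Xi_\zeta(z)$ be the Fourier transform of
$\Xi(y+z,y)$ in $y$. On the momentum support of $\Xi$, the angle between $v$ and
$w$ is $\lesssim\theta$, and hence so is the angle between $w$ and $\zeta=v+w$.
Thus $w$, and with it $v=\zeta-w$, lies within $CL\theta$ of the line $\R\zeta$.

Split $z=(z_\parallel,z_\perp)$ with respect to this line. For fixed
$z_\parallel$, the function $\Xi_\zeta(z_\parallel,\cdot)$ on $\R^2$ has wave
numbers $\lesssim1/r_*$. It is therefore reproduced by convolution with a
Schwartz function of scale $r_*$, and for $|z_\perp|\le r_*$,
\[
|\Xi_\zeta(z_\parallel,z_\perp)|^2\lesssim r_*^{-2}\int_{\R^2}
\langle z'/r_*\rangle^{-3}|\Xi_\zeta(z_\parallel,z')|^2dz' .
\]
Integrating over $|z_\perp|\le r$, $|z_\parallel|\le r$ and $\zeta$ yields
\[
r^{-2}\|\one_{|z|\le r}\Xi\|^2\lesssim r_*\|a_{r_*}^{-3/2}\Xi\|^2 .
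\]
We conclude by \eqref{abs} with $r=r_*$.
\end{proof}

\section{Propagation of moments}

Put $\ell(L)=\Lambda_L\log\Lambda_L$. The size of this loss matters: the final
iteration needs $\int^\infty dL/(L\,\ell(L))=\infty$, so it would fail with
$\log^2L$ in place of $\ell(L)$.

\begin{lemma}\label{key}
For $2\le L\le N$ and $\lambda\ge L^{-3}$,
\[
J_{N,L}\lesssim\lambda L^3\ell(L)\,|I|\,m_N+\lambda^{-1}\mathcal E .
\]
\end{lemma}

\begin{proof}
With a large constant $C_0\ge1$ to be chosen, set
\[
\theta_0=\min(1,\lambda L/\hbar),\qquad r_0=C_0\Lambda\lambda\theta_0^{-2}.
\]
Then
\begin{equation}\label{r0}
r_0\ge\lambda,\qquad r_0\ge\frac{\Lambda\hbar}{L},\qquad
\frac{\hbar^2\Lambda}{\lambda L^2r_0}\le\frac1{C_0}.
\end{equation}
The region $|z|\ge1$ contributes at most $|I|m_Nm_L\lesssim\lambda L^3|I|m_N$ to
$J_{N,L}$. Two regions remain.

\emph{Step} 1. \emph{The region $|z|\le r_0$.} If $\theta_0=1$, Lemma
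\ref{kato}(b) with $\Pi=\one_{\mathcal A_L}(w)$ bounds its contribution by
$Cr_0L^3|I|m_N$.

If $\theta_0<1$, let $\theta_j=2^j\theta_0$ and write $\Psi=\sum_{j\ge0}\Psi_j$,
where $\Psi_0=\chi(\nu/\theta_0)\Psi$ and $\Psi_j=\Pi_{\theta_j}\Psi$ for $j\ge1$.
Only $\theta_j\le4$ occurs, since $|\nu|\le2$ on the momentum support of $\Psi$.
Lemmas \ref{kato}(b) and \ref{volume}(a) give
\[
\|\one_{|z|\le8^{-j}r_0}\Psi_j\|_*^2\lesssim8^{-j}r_0L^3\theta_j^2m_N
=2^{-j}r_0\theta_0^2L^3m_N .
\]
The set $8^{-j}r_0<|z|\le r_0$ consists of $3j$ dyadic shells. By Corollary
\ref{short}, each contributes
$\lesssim L\mathcal E/(\hbar\theta_j)=2^{-j}\lambda^{-1}\mathcal E$ to
$\int_I\|\Psi_j\|_*^2dt$. We sum over $j$ by Minkowski's inequality. In both
cases we arrive at
\begin{equation}\label{near}
\int_I\|\one_{|z|\le r_0}\Psi\|_*^2dt
\lesssim C_0\Lambda\lambda L^3|I|m_N+\lambda^{-1}\mathcal E .
\end{equation}

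\emph{Step} 2. \emph{The region $r_0\le|z|\le1$.} Let $r$ range over the numbers
$2^jr_0\le1$, $j\ge0$. By \eqref{r0} there are at most $3\Lambda$ of them. For
each $r$ put $s=r\Lambda^{-1/2}$, so that $\hbar/L\le s\le r$, and let
\[
b_r(c)=\one_{r\le|c|\le2r},\qquad \Psi_c=\phi_s(z-c)\Psi .
\]
Since $\phi(0)\ne0$, the function $b_r\{\phi_s\}$ is bounded below by a positive
constant on $r\le|z|\le2r$. Hence
\begin{equation}\label{synth}
\|\one_{r_0\le|z|\le1}\Psi\|_*^2\lesssim\sum_rr^{-2}
\langle\Psi,b_r\{\phi_s\}\Psi\rangle .
\end{equation}

Multiplication by $\phi_s(z-c)$ changes $w$ by at most $\hbar/(4s)\le L/4$, so
$w\in\mathcal A_L$ on the momentum support of $\Psi_c$. There we have
\[
b_r\le b_r'+\frac r\lambda\,b_r\,q_c(\nu),\qquad
b_r'=b_r\one_{\mathcal A_L}(w)\one_{q_c(\nu)\le\lambda/r}.
\]
For the slow part, Lemmas \ref{kato}(a) and \ref{volume}(b) give
\begin{equation}\label{slow}
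r^{-2}\langle\Psi,b_r'\{\phi_s\}\Psi\rangle\lesssim\lambda L^3m_N\log\Lambda .
\end{equation}

The fast part has expectation
$\frac r\lambda\int b_r(c)\iint q_c(\nu\Psi_c)\,dx\,dy\,dc$. We write
\[
\nu\Psi_c=\phi_s(z-c)\nu\Psi+[\nu,\phi_s(z-c)]\Psi .
\]
For $|c|\ge r$ the unit vectors $c/|c|$ and $z/|z|$ differ by at most
$2|z-c|/r=2\Lambda^{-1/2}|z-c|/s$. Therefore
$q_c(\xi)\lesssim\langle(z-c)/s\rangle^2q_z(\xi)$. We use this and \eqref{tail}
for the first term, and Lemma \ref{comm}(b) for the second. The result is
\begin{equation}\label{fast}
\frac1{\lambda r}\int b_r\iint q_c(\nu\Psi_c)\lesssim
\frac1\lambda\iint\frac{r^2}{a_r^3}\,q_z(\nu\Psi)
+\frac{\hbar^2\Lambda}{\lambda L^2}\,\|a_r^{-3/2}\Psi\|^2 .
\end{equation}

We have $\sum_rr^2a_r^{-3}\lesssim a_{r_0}^{-1}$, and \eqref{hess} gives
$Q_{r_0}(z,\xi)\ge|\xi\wedge z|^2/(|z|^2a_{r_0})$. Consequently
\[
\sum_r\frac{r^2}{a_r^3}\,q_z(\xi)\lesssim Q_{r_0}(z,\xi)
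+\frac1\Lambda\sum_rQ_r(z,\xi).
\]
The coefficients on the right have a bounded sum, so Proposition \ref{mor} with
$\Pi=1$ applies with no logarithmic loss. Moreover
$\sum_ra_r^{-3}\le2r_0^{-1}|z|^{-2}$. Summing \eqref{slow} and \eqref{fast} in
\eqref{synth}, and integrating over $I$, we get
\[
\int_I\|\one_{r_0\le|z|\le1}\Psi\|_*^2dt\lesssim
\lambda L^3\ell(L)|I|m_N+\lambda^{-1}\mathcal E
+\frac{\hbar^2\Lambda}{\lambda L^2r_0}\,J_{N,L},
\]
with a constant independent of $C_0$. By \eqref{r0}, the last term is absorbed in
$J_{N,L}$ when $C_0$ is large. Together with \eqref{near}, this proves the lemma.
\end{proof}

\begin{lemma}\label{step}
There are $A,C_2\ge1$, depending only on $k$ and $E$, with the following
property. If $P\ge1$, $\sup_IM_k\le P^{k-1}$ and $|I|\,\ell(P)\le A^{-2}$, then
\[
\sup_IM_k\le C_2M_k(t_0)+\tfrac14P^{k-1}.
\]
\end{lemma}

\begin{proof}
In this proof the implied constants do not depend on $A$. Put
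\[
\delta=\tfrac12\min(k-1,1),\qquad \tau_R=(P/R)^\delta,\qquad
\sigma_R=\min(1,\tau_R),\qquad S=\sup_R\frac{F_R}{\tau_R}.
\]
By \eqref{finite}, $S$ is finite. The bounds on $M_1$ and $M_k$ give
$Lm_L\lesssim\sigma_L$. Also $\sigma_L\ell(L)\lesssim\ell(P)$ and
$\tau_L/\sigma_L\le1+\tau_L$. Lemma \ref{key} with
$\lambda=A\sigma_LL^{-2}\ge L^{-3}$ therefore yields, for $2\le L\le N$,
\begin{equation}\label{JNL}
J_{N,L}\lesssim\frac1A\,\frac LN\Big(F_{N/16}+(1+S)(1+\tau_L)Nm_N\Big).
\end{equation}
This holds for $L=1$ as well. Indeed $|x|^{-2}*|u_1|^2\lesssim1$ by Lemma
\ref{basic}(a) and \eqref{hyp}, so that $J_{N,1}\lesssim|I|m_N$.

We now use Minkowski's inequality, the symmetry $J_{N,L}=J_{L,N}$, and
$\tau_L=\tau_N(N/L)^\delta$ with $\delta\le1/2$. They give
\begin{equation}\label{FR}
F_R^{1/2}\le2\sum_{N>R}\sum_{L\le N}J_{N,L}^{1/2}
\lesssim A^{-1/2}\sum_{N>R}d_N^{1/2},
\end{equation}
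where $d_N=F_{N/16}+(1+S)(1+\tau_N)Nm_N$. Since
$(1+\tau_N)\sigma_N\le2\tau_N$, we have $d_N\lesssim(1+S)\tau_N$. Thus \eqref{FR}
gives $S\lesssim A^{-1}(1+S)$, and $S\le1$ for large $A$.

Next put $Y=\sum_RR^{k-1}F_R$ and $Z=\sum_NN^km_N$. The sum $Y$ is finite by
\eqref{finite}. By \eqref{flux} and $m_1\le M_0\le M_k(t_0)$,
\[
\sup_IM_k\lesssim Z\lesssim M_k(t_0)+Y .
\]
As $k>1$, Young's inequality for sequences turns \eqref{FR} into
\[
Y\lesssim A^{-1}\sum_NN^{k-1}d_N
\lesssim A^{-1}\Big(Y+Z+\sum_{N\le P}N^{k-1}\tau_N\Big)
\lesssim A^{-1}\big(Y+P^{k-1}\big).
\]
Here we used $Nm_N\lesssim1$, $\delta<k-1$ and $M_k(t_0)\le P^{k-1}$. For large
$A$ it follows that $Y\lesssim A^{-1}P^{k-1}$, which proves the lemma.
\end{proof}

\begin{theorem}\label{main}
Let $k>1$ and $E>0$. There is $C=C(k,E)$ such that, for all $\hbar\in(0,1]$,
$\mu\in[0,1]$, $\kappa=\pm1$ and $\varepsilon\in\{0,1\}$, every solution of
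\eqref{eq} satisfying \eqref{hyp} obeys
\begin{equation}\label{bound}
\log\log\big(16+M_k(t)\big)\le Ce^{Ct}\log\log\big(16+M_k(0)\big),
\qquad0\le t\le T .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $M_k(t_0)\le b$, where $b\ge16$, and define $P$ by $P^{k-1}=4C_2b$.
On intervals of length at most $A^{-2}/\ell(P)$ starting at $t_0$, Lemma
\ref{step} improves the bound $M_k\le P^{k-1}$ to $M_k\le\frac12P^{k-1}$. Since
$M_k$ is continuous and $\ell(P)\lesssim\log b\,\log\log b$, there is
$c=c(k,E)>0$ such that
\[
M_k(t)\le4C_2b\qquad\text{for }t\in[0,T],\quad
0\le t-t_0\le\frac{c}{\log b\,\log\log b}.
\]

We iterate this with $b_n=(4C_2)^n(16+M_k(0))$, $s_0=0$ and
$s_{n+1}=s_n+c/(\log b_n\log\log b_n)$. Then $M_k\le b_{n+1}$ on
$[s_n,s_{n+1}]\cap[0,T]$. By concavity,
\[
\log\log\log b_{n+1}-\log\log\log b_n
\le\frac{\log(4C_2)}{\log b_n\log\log b_n}\le C(s_{n+1}-s_n).
\]
Hence $s_n\to\infty$ and $\log\log b_n\le e^{Cs_n}\log\log b_0$, which gives
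\eqref{bound}.
\end{proof}

It remains to derive \eqref{hyp} from the initial data. Daubechies' inequality
\cite{Da}, in our normalization, states that
\[
\int\rho^{4/3}\le C\|\gamma\|^{1/3}\langle u,|p|u\rangle
\]
with an absolute constant. By the Hardy--Littlewood--Sobolev and H\"older
inequalities, there is then an absolute constant $c_*$ such that
\begin{equation}\label{crit}
\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\le\beta\,\langle u,|p|u\rangle,
\qquad\beta=c_*\|\gamma\|^{1/3}M_0^{2/3}.
\end{equation}
The number $\beta$ does not depend on time.

\begin{corollary}\label{global}
Let $u$ be a solution with $\|\gamma(0)\|\le E$ and $M_1(0)\le E$.

{\rm(a)} If $\kappa=1$, then \eqref{bound} holds with $C=C(k,E)$.

{\rm(b)} If $\kappa=-1$ and $\beta\le\beta_0<1$, then \eqref{bound} holds with
$C=C(k,E,\beta_0)$.
\end{corollary}

\begin{proof}
The numerator in \eqref{energy} lies between $0$ and $\rho(x)\rho(y)$. By
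\eqref{crit} and conservation of energy, $\langle u,\omega(p)u\rangle$ is at most
$(1+\beta)E$ in case (a), and at most $E/(1-\beta_0)$ in case (b). Since
$\langle v\rangle\le1+\omega(v)$, we get \eqref{hyp} with a larger $E$ that does
not depend on $T$.
\end{proof}

Finally we pass from moments to the density, along the lines of \cite{La}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main} or Corollary \ref{global}, assume also
that $M_k(0)\le E$. Then the following quantities are bounded on $[0,T]$,
uniformly in $\hbar$:

{\rm(a)} $\|\rho\|_{L^q}$ for $1\le q<1+k/3$, and $\|\nabla V\|_{L^\infty}$ if
$k>6$;

{\rm(b)} $\|\rho\|_{L^\infty}$, if $\varepsilon=0$, $k>6$ and
$\gamma(0)\le E\langle p\rangle^{-4}$.
\end{corollary}

\begin{proof}
(a) By Lemma \ref{basic}(a),
$\|u_N\|_{L^{2q}}^2\lesssim N^{3(1-1/q)}(N^{-k}M_k)^{1/q}$. The exponent of $N$ is
negative for $q<1+k/3$, so we can sum over $N$. If $k>6$ we may take $q>3$, and
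then $\|\nabla V\|_{L^\infty}\le C_q(\|\rho\|_{L^1}+\|\rho\|_{L^q})$.

(b) Let $U(t):\ell^2\to L^2$ send the $j$th basis vector to $h^{-3/2}u^j(t)$. Then
$\gamma=UU^*$ and $\|\langle p\rangle^2U(0)\|^2\le E$. We have
\[
[p,V]=-i\hbar\nabla V,\qquad
[|p|^2,V]=-2i\hbar\nabla V\cdot p+4\pi\kappa\hbar^2\rho,
\]
and Sobolev's inequality gives
$\hbar\|\rho\psi\|\lesssim\|\rho\|_{L^3}\|p\psi\|$. By Duhamel's formula,
\begin{align*}
\|pU(t)\|&\lesssim1+\int_0^t\|\nabla V\|_{L^\infty}\,dt',\\
\big\||p|^2U(t)\big\|&\lesssim1+\int_0^t
\big(\|\nabla V\|_{L^\infty}+\|\rho\|_{L^3}\big)\|pU\|\,dt' .
\end{align*}
Both are bounded by (a). To conclude, note that
$\rho(x)\le\|\langle p\rangle^2U\|^2\int\langle v\rangle^{-4}dv$.
\end{proof}

\appendix
\section{Commutators with Fourier multipliers}

Here we prove Lemma \ref{comm}. Let $T_\eta$ denote translation by $\eta$, either
in $x$ or in $y$. We have
\[
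\omega_N(p_x)=\int K_N(\eta)T_\eta\,d\eta,\qquad
\nabla\omega_N(p_x)=-\frac i\hbar\int\eta\,K_N(\eta)T_\eta\,d\eta,
\]
where
\begin{equation}\label{mom}
\int|K_N(\eta)|\,|\eta|^n\,d\eta\le C_nN(\hbar/N)^n,\qquad n\ge0 .
\end{equation}
The same formulas hold for $\omega_L(p_y)$. In particular each $\nu_j$ is an
integral of translations, against a measure whose $n$th absolute moment is at
most $C_n(\hbar/L)^n$. For a function $f$ of $z$,
\[
[T_\eta,f]=\big(f(z\mp\eta)-f(z)\big)T_\eta,
\]
with the upper sign for $x$ and the lower sign for $y$. Because $r\ge\hbar/L$,
powers of $1+|\eta|/r$ coming from \eqref{peetre} change these moment bounds only
by constants.

(a) Call an operator $B$ a \emph{remainder} if
$\|a_r^{3/2}Ba_r^{3/2}\|\lesssim\hbar^2/L^2$. By \eqref{peetre}, the product of a
remainder with $\nu_j$, in either order, is again a remainder.

For $f=\partial_ja_r$, the operator
\[
\frac i\hbar[\omega_N(p_x),f]-\frac12\sum_l\{\partial_l\omega_N(p_x),\partial_lf\}
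\]
equals
\[
\frac i\hbar\int K_N(\eta)\Big(f(z-\eta)-f(z)
+\tfrac12\eta\cdot\big(\nabla f(z)+\nabla f(z-\eta)\big)\Big)T_\eta\,d\eta .
\]
The bracket is the error of the trapezoidal rule. Since
$|\nabla^4a_r|\lesssim a_r^{-3}$, it is
$\lesssim|\eta|^3(1+|\eta|/r)^3a_r(z)^{-3}$. By \eqref{mom} and \eqref{peetre}, the
operator is a remainder. The same computation in $y$ has the opposite sign in the
main term.

Write $a_{jl}=\partial_j\partial_la_r$. As $\Omega$ commutes with $\nu$, we
conclude that, up to a remainder, $\frac i\hbar[\Omega,D_r]$ equals
\[
\frac14\sum_{j,l}\{\nu_j,\{\nu_l,a_{jl}\}\}
=\sum_{j,l}\nu_ja_{jl}\nu_l+\frac14\sum_{j,l}[\nu_j,[\nu_l,a_{jl}]].
\]
Now $[T_{\eta'},[T_\eta,a_{jl}]]$ is a second difference of $a_{jl}$ times
$T_\eta T_{\eta'}$. This second difference is
\[
\lesssim|\eta|\,|\eta'|\Big(1+\frac{|\eta|+|\eta'|}r\Big)^3a_r(z)^{-3}.
\]
Hence the double commutators are remainders too.

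(b) Apply \eqref{tail} to $\nabla\phi$ along the segment from $z$ to $z\mp\eta$,
and then use \eqref{peetre}. This gives
\begin{multline*}
\Big(\int_{|c|\le2r}|\phi_s(z\mp\eta-c)-\phi_s(z-c)|^2dc\Big)^{1/2}\\
\lesssim\frac{|\eta|}s\Big(1+\frac{|\eta|}r\Big)^{3/2}
\Big(\frac r{a_r(z\mp\eta)}\Big)^{3/2}.
\end{multline*}
Therefore the norm of $[T_\eta,\phi_s(z-c)]\Psi$ in
$L^2(\{|c|\le2r\}\times\R^6)$ is at most
\[
C\,\frac{|\eta|}s\Big(1+\frac{|\eta|}r\Big)^{3/2}r^{3/2}\,\|a_r^{-3/2}\Psi\| .
\]
Integration in $\eta$ and Minkowski's inequality finish the proof. \qed

\begin{thebibliography}{99}

\bibitem{AMS} G.~L. Aki, P.~A. Markowich, C. Sparber, \emph{Classical limit for
semirelativistic Hartree systems}, J. Math. Phys. 49 (2008), 102110.

\bibitem{Ar} G. Arsu, \emph{On Schatten-von Neumann class properties of
pseudo-differential operators. The Cordes-Kato method}, arXiv preprint (2005);
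J. Operator Theory 59 (2008), 81--114.

\bibitem{CLS} J.~J. Chong, L. Lafleche, C. Saffirio, \emph{Global-in-time
semiclassical regularity for the Hartree--Fock equation}, arXiv:2202.13998.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao,
\emph{Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{Co} H.~O. Cordes, \emph{On compactness of commutators of multiplications
and convolutions, and boundedness of pseudodifferential operators}, J. Funct.
Anal. 18 (1975), 115--131.

\bibitem{Da} I. Daubechies, \emph{An uncertainty principle for fermions with
generalized kinetic energy}, Comm. Math. Phys. 90 (1983), 511--520.

\bibitem{FL} J. Fr\"ohlich, E. Lenzmann, \emph{Dynamical collapse of white dwarfs
in Hartree- and Hartree-Fock theory}, Comm. Math. Phys. 274 (2007), 737--750.

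\bibitem{GS} R.~T. Glassey, J. Schaeffer, \emph{On symmetric solutions of the
relativistic Vlasov-Poisson system}, Comm. Math. Phys. 101 (1985), 459--473.

\bibitem{HLLS} C. Hainzl, E. Lenzmann, M. Lewin, B. Schlein, \emph{On blowup for
time-dependent generalized Hartree--Fock equations}, Ann. Henri Poincar\'e 11
(2010), 1023--1052.

\bibitem{Ka} T. Kato, \emph{Boundedness of some pseudo-differential operators},
Osaka J. Math. 13 (1976), 1--9.

\bibitem{La} L. Lafleche, \emph{Propagation of moments and semiclassical limit
from Hartree to Vlasov equation}, J. Stat. Phys. 177 (2019), 20--60.

\bibitem{Le} E. Lenzmann, \emph{Well-posedness for semi-relativistic Hartree
equations of critical type}, Math. Phys. Anal. Geom. 10 (2007), 43--64.

\bibitem{LS} N. Leopold, C. Saffirio, \emph{Propagation of moments for large data
and semiclassical limit to the relativistic Vlasov equation}, arXiv:2203.03031.

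\bibitem{LP} P.-L. Lions, B. Perthame, \emph{Propagation of moments and regularity
for the 3-dimensional Vlasov-Poisson system}, Invent. Math. 105 (1991), 415--430.

\bibitem{OA} OpenAI, \emph{Global classical solutions of the three-dimensional
relativistic Vlasov--Maxwell system}, preprint (2026), github.com/openai/math.

\bibitem{Pf} K. Pfaffelmoser, \emph{Global classical solutions of the
Vlasov-Poisson system in three dimensions for general initial data},
J. Differential Equations 95 (1992), 281--303.

\bibitem{PV} F. Planchon, L. Vega, \emph{Bilinear virial identities and
applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{Sc} J. Schaeffer, \emph{Global existence of smooth solutions to the
Vlasov-Poisson system in three dimensions}, Comm. Partial Differential Equations
16 (1991), 1313--1335.

\bibitem{Wang} Z. Wang, \emph{Global propagation of momentum moments for the
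relativistic Vlasov--Poisson system}, arXiv:2612.01410.

\bibitem{We} R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math.
Phys. 25 (1984), 1404--1411.

\end{thebibliography}
\end{document}
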